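\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Nash}{Nash}
\DeclareMathOperator{\fNash}{fNash}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{Im}

\title{Flag higher Nash blowups and the Segre embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yasuda has proved that the flag higher Nash blowup of a product of
varieties is the product of the flag higher Nash blowups of the factors.
We give a simpler proof, in which his isomorphism appears as the restriction
of a Segre embedding of flag varieties. The same argument shows that the simple
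and flag higher Nash blowups agree for any product of two varieties
of positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $0$ and an integer $n\ge 0$.
For a point $x$ of a variety $X$, let $x^{(i)}\subset X$ be the subscheme with ideal
$\mathfrak m_x^{i+1}$, and put $x^{(*)}:=(x^{(0)},\dots,x^{(n)})$.
Letting $x$ run over the smooth locus $X_{sm}$, we get a subset
\[
 \Sigma_X:=\{x^{(*)}\mid x\in X_{sm}\}\subset \Hilb(X)^{n+1}.
\]
Its closure $\fNash_n(X)$ is the {\em flag $n$-th Nash blowup} of Yasuda \cite{flag}.
It refines his {\em simple $n$-th Nash blowup} $\Nash_n(X)$ \cite{higher}, the closure of
$\{x^{(n)}\mid x\in X_{sm}\}$ in $\Hilb(X)$.

Given $U_*\in\fNash_n(X)$ and $V_*\in\fNash_n(Y)$, consider the subschemes
\[
 \{U_*,V_*\}_i:=\bigcup_{j=0}^{i}U_j\times V_{i-j}\subset X\times Y
 \qquad(0\le i\le n),
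\]
and write $\{U_*,V_*\}_*$ for their collection.
Our purpose is to reprove the main theorem of \cite{flag}.

\begin{theorem}[Yasuda]\label{main}
For any varieties $X$ and $Y$, the assignment $(U_*,V_*)\mapsto\{U_*,V_*\}_*$
defines an isomorphism
\[
 \fNash_n(X)\times\fNash_n(Y)\cong\fNash_n(X\times Y).
\]
\end{theorem}

The only earlier proof we know is that of \cite[\S3]{flag}, which has three stages.
First, three expressions for the ideal of $\{U_*,V_*\}_i$ are shown to agree, and its length is
computed, by means of adapted bases. Next, a family with these fibers is constructed
and shown to be flat, which yields a morphism. Lastly, a second flat family yields the
inverse morphism.

We avoid these stages by passing from subschemes to their linear spans.
The assignment then becomes the tensor product of flags. This is defined for
{\em all} pairs of flags, whether or not they come from $X$ and $Y$, and all
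pairs of flags form a projective homogeneous space. On such a space, an injective
equivariant map of sets is automatically a closed embedding. Our map takes
$\Sigma_X\times\Sigma_Y$ onto $\Sigma_{X\times Y}$, and so it identifies their closures.
The proof uses no result of \cite{flag} or \cite{higher}. It rests on two textbook
facts, which are recalled in \S\ref{sec-prelim}, and is given in \S\ref{sec-product}.

Several ingredients are not new. The equality
$\{x^{(*)},y^{(*)}\}_*=(x,y)^{(*)}$ and the recovery of $U_*$ and $V_*$ by projection
are in \cite{flag}. Higher Nash blowups are described through Grassmannians in
\cite{higher}, after Oneto and Zatini \cite{OZ}, and through a Gauss map by Duarte \cite{Duarte}.
The span of $x^{(i)}$ is the classical $i$-th osculating space (see \cite{DJL}),
and at smooth points our formula \eqref{eq-span} is the familiar Leibniz rule for the osculating
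spaces of a Segre product (compare \cite[\S2]{AMR}). What we add is the use of
homogeneity.

The method has a by-product. In \S\ref{sec-simple} we will see that
$\Nash_n(X\times Y)\cong\fNash_n(X\times Y)$ whenever $X$ and $Y$ have positive dimension.
This answers \cite[Problem 5.11]{flag} in the case of products.

\subsection{Convention}

Varieties are integral, separated and of finite type over $k$, and points are $k$-points.
Zero-dimensional closed subschemes are called {\em clusters}.
They are parametrized by $\Hilb(X)$, and those of length at most $N$ by the open and closed part
$\Hilb_{\le N}(X)$. A union of clusters is defined by the intersection of their ideals.
Closures carry the reduced structure. For a finite-dimensional vector space $E$,
we let $\Gr(E)$ be the disjoint union of the Grassmannians of subspaces of $E$.

\section{Clusters and homogeneous spaces}\label{sec-prelim}

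This section collects the background. We first note that the two blowups are local on $X$.
A limit of clusters, or of collections of clusters, supported at a single point
is again supported at a single point. (For flat families $\mathcal Z,\mathcal Z'$ of clusters over
$T$, the pairs of distinct points form an open subset of $\mathcal Z\times_T\mathcal Z'$,
whose image in $T$ is open.) Thus each point of $\fNash_n(X)$ is supported at one point of $X$.
If $X'\subset X$ is open, then $\Hilb(X')$ is open in $\Hilb(X)$. Hence $\fNash_n(X')$
is the open part of $\fNash_n(X)$ where the support lies in $X'$.
The same is true of $\Nash_n$.

Now let $X$ be projective, $L$ a very ample invertible sheaf on it, and
$E:=H^0(X,L)^\vee$. The {\em span} of a cluster $Z\subset X$ is
\[
 \langle Z\rangle:=\im\bigl(H^0(Z,L|_Z)^\vee\to E\bigr),
\]
that is, the annihilator of the space of sections vanishing on $Z$.
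Our first fact is the embedding by which the Hilbert scheme is constructed.

\begin{fact}[\cite{Groth}; see also \cite{Nitsure,CG}]\label{fact-hilb}
Fix $N$. If $L$ is replaced by any sufficiently high power, then
$Z\mapsto\langle Z\rangle$ is a closed embedding $\Hilb_{\le N}(X)\hookrightarrow\Gr(E)$,
under which length corresponds to dimension.
\end{fact}

The second fact is where the characteristic of $k$ is used.

\begin{fact}[{\cite[Proposition 6.7]{Borel}}]\label{fact-orbit}
Let a linear algebraic group $G$ act on a finite disjoint union $W$ of varieties, and let
$w\in W$ have stabilizer $G_w$. Then the orbit $Gw$ is locally closed, and
$G/G_w\to Gw$, $gG_w\mapsto gw$, is an isomorphism.
\end{fact}

\begin{lemma}\label{lem-homog}
Let $G$ and $W$ be as above, and let $G/P$ be a projective homogeneous space.
Then every injective $G$-equivariant map of sets $\sigma:G/P\to W$ is a closed embedding.
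\end{lemma}

\begin{proof}
As $\sigma$ is injective and equivariant, the image $w$ of the base point has stabilizer $P$, and
$\sigma$ is the isomorphism $G/P\to Gw$ of Fact \ref{fact-orbit}.
Its image is closed because $G/P$ is projective.
\end{proof}

\section{Flag higher Nash blowups of products}\label{sec-product}

Let $E$ and $F$ be finite-dimensional vector spaces. Let $\Fl(E)\subset\Gr(E)^{n+1}$ be the
variety of flags $0\ne A_0\subset\dots\subset A_n\subset E$ with prescribed dimensions,
equalities being allowed, and let $\Fl(F)$ be such a variety for $F$.
For $n=0$ and lines $A_0,B_0$, the next lemma gives the usual Segre embedding.

\begin{lemma}\label{lem-segre}
The map
\[
 \sigma:\Fl(E)\times\Fl(F)\to\Gr(E\otimes F)^{n+1},\quad (A_*,B_*)\mapsto C_*,
\]
where $C_i:=\sum_{j=0}^{i}A_j\otimes B_{i-j}$, is a closed embedding.
\end{lemma}

\begin{proof}
The source is a projective homogeneous space of $\GL(E)\times\GL(F)$, and $\sigma$ is equivariant.
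Since $B_0\neq0$ and
\[
 A_i\otimes B_0\subset C_i\subset A_i\otimes F,
\]
$A_i$ is the smallest subspace $A\subset E$ with $C_i\subset A\otimes F$.
In the same way $C_i$ determines $B_i$. So $\sigma$ is injective, and Lemma \ref{lem-homog} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The collection $\{U_*,V_*\}_*$ is supported at the point $(U_0,V_0)$. By locality, the
theorem therefore passes to open subsets of $X$ and $Y$, and can be checked on open coverings of them.
An affine variety is open in a projective one, so we may assume that $X$ and $Y$ are projective.

Let $d:=\dim X$ and $e:=\dim Y$. The clusters $U_i$ and $V_i$ have lengths $\binom{d+i}{i}$ and
$\binom{e+i}{i}$, so every cluster below has length at most
$N:=(n+1)\binom{d+n}{n}\binom{e+n}{n}$.
Take very ample sheaves $L$ on $X$ and $M$ on $Y$. Raise them to a common power so high that
Fact \ref{fact-hilb} applies to $L$, $M$ and $L\boxtimes M$. With
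$E:=H^0(X,L)^\vee$ and $F:=H^0(Y,M)^\vee$, we have
$H^0(X\times Y,L\boxtimes M)^\vee=E\otimes F$.
We identify clusters with their spans. Then the three blowups in the theorem are the closures of
\[
 \Sigma_X\subset\Fl(E),\qquad \Sigma_Y\subset\Fl(F),\qquad
 \Sigma_{X\times Y}\subset\Gr(E\otimes F)^{n+1}.
\]

A section vanishes on a union exactly when it vanishes on each member, so
$\langle Z\cup Z'\rangle=\langle Z\rangle+\langle Z'\rangle$.
Restriction of sections to $U\times V$ is the tensor product of the restrictions to $U$ and $V$, so
$\langle U\times V\rangle=\langle U\rangle\otimes\langle V\rangle$. Hence
\begin{equation}\label{eq-span}
 \bigl\langle\{U_*,V_*\}_i\bigr\rangle=\sum_{j=0}^{i}\langle U_j\rangle\otimes\langle V_{i-j}\rangle .
\end{equation}
In other words, the assignment of the theorem is a restriction of $\sigma$.

Let $x\in X_{sm}$ and $y\in Y_{sm}$, with formal coordinates $u=(u_1,\dots,u_d)$ and
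$v=(v_1,\dots,v_e)$. A power series vanishes on $x^{(j)}\times y^{(i-j)}$ if and only if it has
no term $u^\alpha v^\beta$ with $|\alpha|\le j$ and $|\beta|\le i-j$. This holds for all
$0\le j\le i$ if and only if it has no term of degree $\le i$. Thus
\begin{equation}\label{eq-smooth}
 \{x^{(*)},y^{(*)}\}_i=(x,y)^{(i)}.
\end{equation}
As $(X\times Y)_{sm}=X_{sm}\times Y_{sm}$, we obtain
$\sigma(\Sigma_X\times\Sigma_Y)=\Sigma_{X\times Y}$.
Being a closed embedding, $\sigma$ maps the closure $\fNash_n(X)\times\fNash_n(Y)$ of
$\Sigma_X\times\Sigma_Y$ isomorphically onto the closure $\fNash_n(X\times Y)$ of $\Sigma_{X\times Y}$.
\end{proof}

\begin{remark}
The description of the inverse in \cite[Theorem 3.4]{flag} follows at once.
Inclusion of clusters is a closed condition, so $U_0\subset\dots\subset U_n$, and hence
$U_i\times V_0\subset\{U_*,V_*\}_i\subset U_i\times Y$. Thus $U_i$ is the scheme-theoretic image
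of $\{U_*,V_*\}_i$ in $X$. Likewise $V_i$ is its image in $Y$.
\end{remark}

\section{Simple higher Nash blowups of products}\label{sec-simple}

When the flags are strictly increasing, the last component of $\sigma$ is already injective.
This has the following consequence.

\begin{theorem}\label{thm-simple}
If $X$ and $Y$ are varieties of positive dimension, then
$(U_*,V_*)\mapsto\{U_*,V_*\}_n$ defines an isomorphism
\[
 \fNash_n(X)\times\fNash_n(Y)\cong\Nash_n(X\times Y).
\]
Hence the projection $\fNash_n(X\times Y)\to\Nash_n(X\times Y)$, $Z_*\mapsto Z_n$, is an isomorphism.
\end{theorem}

\begin{proof}
We reduce to the projective case as before and keep the notation of \S\ref{sec-product}.
Since $d,e\ge1$, the flags in $\Fl(E)$ and $\Fl(F)$ are strictly increasing.
Consider the equivariant map
\[
 \tau:\Fl(E)\times\Fl(F)\to\Gr(E\otimes F),\quad
 (A_*,B_*)\mapsto C_n=\sum_{j=0}^n A_{n-j}\otimes B_j .
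\]
For a linear form $\lambda$ on $F$, the subspace $(1\otimes\lambda)(C_n)\subset E$ is zero if
$\lambda(B_n)=0$. Otherwise it is $A_{n-j}$, where $j$ is the least index with $\lambda(B_j)\ne0$.
Every $j\in\{0,\dots,n\}$ arises from some $\lambda$, because
$0\subsetneq B_0\subsetneq\dots\subsetneq B_n$. So the nonzero subspaces
$(1\otimes\lambda)(C_n)$, ordered by inclusion, form the flag $A_*$.
By symmetry $C_n$ determines $B_*$ too.

By Lemma \ref{lem-homog}, $\tau$ is a closed embedding. By \eqref{eq-span} it restricts to
$(U_*,V_*)\mapsto\{U_*,V_*\}_n$, and by \eqref{eq-smooth} it maps $\Sigma_X\times\Sigma_Y$ onto
$\{z^{(n)}\mid z\in(X\times Y)_{sm}\}$. Taking closures gives the first assertion.
The second follows from the first and Theorem \ref{main}.
\end{proof}

For a product of two or more curves, Yasuda found by separate computations that the simple and
flag blowups satisfy the same criterion for regularity \cite[Theorems 5.7 and 5.8]{flag}.
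Theorem \ref{thm-simple} explains why: the two blowups are isomorphic.
He also asked whether they are isomorphic for every variety of dimension at least $2$
\cite[Problem 5.11]{flag}. We do not settle this more general question.

\end{document}
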